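\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mCP}{\overline{\mathbb{CP}}}
\newcommand{\shco}{\mathrm{sc}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\SW}{\mathrm{SW}}

\title[Large shadow-complexity and gauge theory]
{Closed $4$-manifolds with large shadow-complexity and gauge theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-manifolds, shadow-complexity, Seiberg--Witten invariants, exotic pairs.}
\subjclass[2020]{Primary 57K40, 57K41; Secondary 57R55, 57Q15.}

\begin{document}

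\begin{abstract}
We prove that a closed $4$-manifold with $b^+\geq3$ and nonzero Seiberg--Witten polynomial has shadow-complexity at least $b^+-1$. The same holds for Stein domains whose boundary is irreducible and has no incompressible torus. We also prove that a closed $4$-manifold with even intersection form has shadow-complexity at least $|\sigma|/8$. Both bounds have the optimal order. It follows that the shadow-complexity of a K\"ahler--Einstein surface of negative scalar curvature is bounded below linearly, and above polynomially, by its volume. We obtain exotic pairs of closed simply-connected $4$-manifolds whose complexities are zero and arbitrarily large.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{shadow} of a smooth $4$-manifold is a $2$-skeleton with generic singularities \cite{Tu}. The least number of true vertices in a shadow of $M$ is the \emph{shadow-complexity} $\shco(M)$ \cite{Co}. A $3$-manifold inherits a shadow-complexity from the $4$-manifolds that it bounds, and in that dimension the invariant has a geometric meaning. Costantino and Thurston \cite{CT} proved that a geometric $3$-manifold $N$ with Gromov norm $\|N\|$ satisfies
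\[
C_1\|N\|\leq\shco(N)\leq C_2\|N\|^2 .
\]
This paper is about inequalities of the same kind in dimension $4$.

Large lower bounds for $\shco(M)$ have come from two sources. One is the boundary of $M$. Naoe \cite{Na} used it, together with the estimate of Ishikawa and Koda \cite{IK}, to construct corks and exotic pairs with boundary whose special shadow-complexity is arbitrarily large. The other is the fundamental group, which Koda, Martelli and Naoe \cite{KMN} used to show that shadow-complexity is unbounded on closed $4$-manifolds.

Neither source is available for a closed simply-connected manifold. Betti numbers do not help directly, since all connected sums of $\CP^2$, $\mCP^2$ and $S^2\times S^2$ have shadow-complexity zero. The classifications in complexity zero \cite{Ma2} and one \cite{KMN} give $\shco(K3)\geq2$, and we know of no larger published lower bound for a closed simply-connected manifold. (The special and weighted versions of the complexity behave differently, because they do bound the Betti numbers. See \cite{Ma1,Na2,NO}.)

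Let $\shco^*(M)\leq\shco(M)$ be the \emph{connected shadow-complexity} of \cite{KMN}, in which each component of the singular set is counted separately. Our main result bounds this smaller quantity.

\begin{theorem}\label{thm:SW}
Let $M$ be a $4$-manifold with $b^+(M)\geq3$. Suppose that either
\begin{enumerate}
\item[(a)] $M$ is closed and has nonzero Seiberg--Witten polynomial, or
\item[(b)] $M$ is a Stein domain whose boundary is irreducible and contains no incompressible torus.
\end{enumerate}
Then
\[
\shco(M)\geq\shco^*(M)\geq b^+(M)-1 .
\]
\end{theorem}

Condition (a) holds for symplectic manifolds. We cut $M$ along lens spaces in Lemma \ref{lem:cut}, bound the homology of each piece in Lemmas \ref{lem:O} and \ref{lem:count}, and show in Lemma \ref{lem:one} that a single piece carries all of $b^+$. Theorem \ref{thm:SW} follows from these four lemmas.

Martelli \cite[Section 1]{Ma2} asked which manifolds with intersection form $2mE_8\oplus lH$ have the lowest shadow-complexity. It is shown in \cite{KMN} that no even form of nonzero signature occurs when $\shco^*\leq1$. The next theorem makes no assumption on the Seiberg--Witten invariants or on the fundamental group.

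\begin{theorem}\label{thm:even}
If $M$ is a closed $4$-manifold with even intersection form, then
\[
\shco(M)\geq\frac{|\sigma(M)|}{8}.
\]
If $M$ is spin and $\sigma(M)\neq0$, then also $\shco^*(M)\geq3$.
\end{theorem}

This determines the lowest complexity in Martelli's question up to a factor of $7$, throughout the range $l\geq3m$ predicted by the $11/8$-conjecture.

\begin{corollary}\label{cor:form}
For $m\geq1$ and $l\geq3m$, the lowest shadow-complexity of a closed $4$-manifold with intersection form $2mE_8\oplus lH$ lies between $2m$ and $14m$.
\end{corollary}

For complex surfaces we obtain a counterpart of the Costantino--Thurston inequality. Let $E(k)$ be the simply-connected elliptic surface without multiple fibers and with Euler characteristic $12k$, and let $S_d\subset\CP^3$ be a smooth surface of degree $d$.

\begin{theorem}\label{thm:surfaces}
There are universal constants $C$ and $N$ such that the following hold.
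\begin{enumerate}
\item A K\"ahler surface $S$ satisfies $\shco^*(S)\geq2p_g(S)$. A closed minimal symplectic $4$-manifold $M$ with $b^+\geq3$ satisfies $\shco^*(M)\geq\chi(M)/6-2$.
\item A complex surface $S$ with ample canonical class $K$ satisfies
\[
\frac{1}{14}K^2\leq\shco(S)\leq C\,(K^2)^N .
\]
\item $2k-2\leq\shco(E(k))\leq Ck$ and $2\binom{d-1}{3}\leq\shco(S_d)\leq Cd^3$.
\end{enumerate}
\end{theorem}

In (2), the K\"ahler--Einstein metric with $\mathrm{Ric}=-g$ has volume $2\pi^2K^2$. Part (3) shows that Theorem \ref{thm:SW} is optimal up to a multiplicative constant.

Recall that two manifolds are \emph{exotic} if they are homeomorphic but not diffeomorphic. The following is a closed counterpart of the exotic pairs in \cite{Na}.

\begin{corollary}\label{cor:exotic}
For every $k\geq2$ the following exist.
\begin{enumerate}
\item An exotic pair $(M_k,M_k')$ of closed simply-connected $4$-manifolds with $\shco(M_k')=0$ and $2k-2\leq\shco(M_k)\leq Ck$.
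\item Infinitely many mutually exotic closed simply-connected $4$-manifolds, all with $\shco^*\geq2k-2$.
\item A simply-connected Stein domain $D_k$ with $\shco(\partial D_k)=0$ and $\shco(D_k)\geq2k-1$.
\end{enumerate}
\end{corollary}

Some questions are left open. We do not determine the lowest shadow-complexity of a closed exotic pair, which Costantino asked for \cite{Co,Na}. For the $K3$ surface we only get $3\leq\shco(K3)\leq14$, the upper bound being Costantino's. Our lower bounds do not grow within a fixed homeomorphism type, and we have no good value for the exponent $N$.

\section{Preliminaries}

Manifolds are compact, oriented and smooth, and $4$-manifolds are connected unless we say otherwise. Homology has rational coefficients unless others are indicated. For a $4$-manifold with or without boundary, $b^+$ is the largest dimension of a subspace of $H_2$ on which the intersection form is positive definite. A \emph{lens space} is a union of two solid tori, so $S^3$ and $S^1\times S^2$ are included. A \emph{$1$-handlebody} is a boundary connected sum of $\kappa\geq0$ copies of $S^1\times B^3$.

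\subsection{Shadows}

A compact polyhedron $X$ is \emph{simple} if the link of each point is a circle, an arc, a theta graph or the complete graph $K_4$. The points of the last two kinds form the \emph{singular set}, and those of the last kind are the \emph{true vertices}. The singular set is a disjoint union of circles and $4$-valent graphs. The components of its complement are the \emph{regions}.

\begin{definition}
Let $X$ be a locally flat simple polyhedron in the interior of a $4$-manifold $M$, and let $W$ be a regular neighborhood of $X$. Then $X$ is a \emph{shadow} of $M$ if either $M$ is closed and $M\setminus\operatorname{Int}W$ is a $1$-handlebody, or $M\setminus\operatorname{Int}W$ is a collar of $\partial M$.
\end{definition}

Every closed $4$-manifold has a shadow, and so does every $4$-manifold built from handles of index at most $2$, in particular every Stein domain. The number $\shco(M)$ is the minimum, over all shadows of $M$, of the number of true vertices. The number $\shco^*(M)$ is the minimum of the largest number of true vertices in one component of the singular set. Some authors let the singular set reach the boundary of $X$. A collapse shows that this gives the same invariants, cf.\ \cite[Lemma 1.3]{KN}.

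We use two results from \cite{Ma2}. First, $\shco$ is subadditive under connected sum. Second, a closed manifold with $\shco=0$ is a connected sum of copies of $\CP^2$ and $\mCP^2$ with the boundary of a $5$-dimensional handlebody whose handles have index at most $2$. By \cite{GrL}, such a manifold has a metric of positive scalar curvature.

\subsection{Pieces of a shadow}\label{sec:pieces}

Let $X$ be a shadow with regular neighborhood $W$. Cut $X$ along the boundary circles $c_e$ of a regular neighborhood of its singular set. Each resulting \emph{piece} $X_v$ is either a compact surface or a neighborhood of a component of the singular set. We write $k_v$ for its number of true vertices, and $\widehat X_v$ for $X_v$ with a disk attached along each circle $c_e\subset\partial X_v$.

Over $c_e$ lies a properly embedded solid torus $N_e\subset W$ with core $c_e$. These solid tori cut $W$ into $4$-manifolds $Z_v$, and $Z_v$ deformation retracts onto $X_v$. The tori $T_e=\partial N_e$ cut $\partial W$ into connected $3$-manifolds $E_v\subset\partial Z_v$. This decomposition is standard, see \cite{Tu,CT,KMN}.

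\subsection{Seiberg--Witten invariants}

For a closed $4$-manifold $P$ with $b^+(P)\geq2$, the \emph{Seiberg--Witten polynomial} is
\[
\SW_P=\sum_{\mathfrak s}\SW(\mathfrak s)\,e^{c_1(\mathfrak s)}\in\Z\big[H^2(P;\Z)/\mathrm{torsion}\big].
\]

\begin{theorem}[\cite{Wi,FS,KM}]\label{thm:vanish}
We have $\SW_P=0$ in each of the following cases.
\begin{enumerate}
\item $P$ contains an embedded sphere of self-intersection zero whose class in $H_2(P)$ is nonzero.
\item $P=A\cup_YB$ with $b^+(A)>0$ and $b^+(B)>0$, where $Y$ is a closed connected $3$-manifold that has a metric of positive scalar curvature.
\end{enumerate}
\end{theorem}

For (2) in this generality, see the pairing formula in \cite[Section 3]{KM} and the vanishing of reduced Floer homology in \cite[Section 36]{KM}.

Taubes \cite{Ta1,Ta2} proved that $\SW_P\neq0$ if $P$ is symplectic, and that $2\chi+3\sigma\geq0$ if $P$ is moreover minimal \cite{Ta3}. Lisca and Mati\'c \cite{LM} proved that every Stein domain embeds in a closed K\"ahler surface.

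\subsection{Spin orbifolds}

Let $O$ be a closed spin $4$-orbifold whose singular points are cones on round lens spaces $\Lambda_p$ with finite fundamental group. Let $\ind(O)$ be the complex index of its Dirac operator. This is an even integer. Kawasaki's index theorem \cite{Ka}, applied to the Dirac and signature operators, gives
\begin{equation}\label{eq:index}
\ind(O)=-\frac18\Big(\sigma(O)+\sum_p\delta(\Lambda_p)\Big).
\end{equation}
Here $\delta(\Lambda)$ depends only on the oriented round spin manifold $\Lambda$, and it changes sign when the orientation is reversed \cite{FF}. The following is the orbifold version of Furuta's inequality \cite{Fu}.

\begin{theorem}[Fukumoto and Furuta \cite{FF}]\label{thm:FF}
Either $\ind(O)=0$ or $1-b^-(O)\leq\ind(O)\leq b^+(O)-1$.
\end{theorem}

No assumption on $b_1(O)$ is needed. Spin surgeries on loops in the smooth part make $b_1$ zero without changing $b^\pm$ or the right side of \eqref{eq:index}. Since the index is even, we have
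\begin{equation}\label{eq:FF}
\ind(O)\neq0\quad\Longrightarrow\quad2\leq|\ind(O)|\leq b_2(O)-1 .
\end{equation}

\section{The orbifolds $O_v$ and lemmas}

This section contains the proofs of Theorems \ref{thm:SW} and \ref{thm:even}. The tori $T_e$ are compressible in $\partial W$. Martelli \cite{Ma2} and Koda, Martelli and Naoe \cite{KMN} use such compressions to simplify a shadow and to find copies of $S^1\times S^2$ in $M$. We leave the shadow as it is and extend every $T_e$ to a lens space.

Call a pair $(V,Y)$ \emph{admissible} if each of its components is one of the following:
\begin{enumerate}
\item[(i)] a $1$-handlebody together with its boundary;
\item[(ii)] $(Y_0\times[0,1],\,Y_0\times\{0\})$, where $Y_0$ is a closed irreducible $3$-manifold with no incompressible torus.
\end{enumerate}
A \emph{cap} on a closed connected $3$-manifold $Y'$ is a $4$-manifold obtained from $Y'\times[0,1]$ by attaching $3$- and $4$-handles on the side $Y'\times\{1\}$. Both (i) and (ii) are caps. Attaching a $1$-handle on the side $Y'\times\{0\}$, to one cap or between two caps, again gives a cap.

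\begin{lemma}\label{lem:cut}
Let $(V,Y)$ be admissible and let $\mathcal T$ be a finite family of disjoint tori in $Y$. There are disjoint properly embedded solid tori $R_T\subset V$, with $\partial R_T=T$ for $T\in\mathcal T$, which cut $V$ into caps. Each of these is a cap on the union of one component of $Y$ cut along $\mathcal T$ with the adjacent copies of the solid tori.
\end{lemma}

\begin{proof}
We use induction on the number of tori. There is nothing to prove if $\mathcal T$ is empty.

Every torus in $Y$ is compressible. By an innermost circle argument, some $T\in\mathcal T$ has a compressing disk $D$ whose interior misses all the tori of $\mathcal T$. Let $U$ be the union of a one-sided collar of $T$ and a neighborhood of $D$. It is a solid torus with a ball removed, and $\partial U$ consists of $T$ and a sphere $\Sigma$. Cut $Y$ along $\Sigma$ and fill the two resulting spheres with balls $B_1$ and $B_2$, where $B_1$ is adjacent to $U$. Call the result $Y^*$.

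There is an admissible pair $(V^*,Y^*)$ from which $(V,Y)$ is obtained by attaching a $1$-handle along $B_1$ and $B_2$. Indeed, if $\Sigma$ lies in a component of type (i), it turns the boundary of this component into one or two connected sums of copies of $S^1\times S^2$. We fill these with $1$-handlebodies and apply the theorem of Laudenbach and Po\'enaru \cite{LP}, that every diffeomorphism of the boundary of a $1$-handlebody extends. If $\Sigma$ lies in a component of type (ii), it bounds a ball in $Y_0$, and we replace this component by $(Y_0\times[0,1])\sqcup B^4$.

By induction, the tori in $\mathcal T\setminus\{T\}$ bound solid tori that cut $V^*$ into caps. The torus $T$ bounds the solid torus $U\cup B_1$ in $Y^*$, and this misses the other tori. Push its interior slightly into $V^*$ to obtain $R_T$. This splits a copy of $S^1\times B^3$ off one of the caps and does not change the diffeomorphism type of that cap. Now put the $1$-handle back. It joins this $S^1\times B^3$ to the cap containing $B_2$, so all components are again caps.

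Each of them is a cap on a connected $3$-manifold made of solid tori and components of $Y$ cut along $\mathcal T$. Filling in solid tori does not join two such components, so exactly one of them occurs.
\end{proof}

Let $X$ be a shadow of $M$, where $M$ is closed or has irreducible boundary with no incompressible torus. Apply Lemma \ref{lem:cut} to $V=M\setminus\operatorname{Int}W$, $Y=\partial W$ and the tori $T_e$. We obtain disjoint lens spaces
\[
\Lambda_e=N_e\cup R_{T_e}\subset M ,
\]
which cut $M$ into the manifolds
\[
M_v=Z_v\cup_{E_v}V_v ,
\]
where $V_v$ is a cap. If $M$ is closed, then $V_v$ is a $1$-handlebody.

Choose a round metric on each $\Lambda_e$ that is not $S^1\times S^2$. Define the orbifold $O_v$ by attaching to $M_v$ a cone along each such boundary component $\Lambda_e$, and a copy of $S^1\times B^3$ along each $\Lambda_e\cong S^1\times S^2$.

\begin{lemma}\label{lem:O}
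Up to homotopy equivalence, $O_v$ is obtained from $X_v$ by attaching a $2$-cell along each $c_e\subset\partial X_v$ with $\Lambda_e\not\cong S^1\times S^2$, and then cells of dimensions $3$ and $4$. In particular,
\[
b^+(M_v)\leq b_2(O_v)\leq b_2(\widehat X_v).
\]
\end{lemma}

\begin{proof}
We build $O_v$ from $Z_v\simeq X_v$ by first gluing the cones and the copies of $S^1\times B^3$ along the solid tori $N_e$, and then gluing $V_v$. A cone is contractible and $N_e$ retracts onto $c_e$, so gluing a cone amounts to attaching a $2$-cell along $c_e$. If $\Lambda_e\cong S^1\times S^2$, the inclusion $N_e\subset S^1\times B^3$ is a homotopy equivalence, so this gluing changes nothing. Finally, $V_v$ adds only $3$- and $4$-handles.

Thus $H_2(O_v)$ is a quotient of $H_2$ of a subcomplex of the $2$-complex $\widehat X_v$, which gives the second inequality. The first holds because $O_v$ is a rational homology manifold containing $M_v$, so a positive definite subspace of $H_2(M_v)$ injects into $H_2(O_v)$.
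\end{proof}

\begin{lemma}\label{lem:count}
If $k_v=0$, then $b_2(\widehat X_v)\leq2$. If $k_v\geq1$, then $b_2(\widehat X_v)\leq k_v+1$. If $k_v=2$ and $b_2(\widehat X_v)=3$, then $\widehat X_v$ is the suspension of $K_4$.
\end{lemma}

\begin{proof}
If $X_v$ is a surface, so is $\widehat X_v$, and $b_2\leq1$. If $X_v$ is a neighborhood of a singular circle, then $\widehat X_v$ is homotopy equivalent to a circle with at most three disks attached by maps of nonzero degree. Hence $b_2\leq2$.

Let $k=k_v\geq1$. Near a true vertex, a $2$-cycle of $\widehat X_v$ is the cone on a $1$-cycle of the link $K_4$. Every region meets a true vertex, so these $1$-cycles determine the $2$-cycle. The four nodes of the link correspond to the four ends of singular edges at the vertex. Say that a cycle \emph{vanishes at} a node if it is zero on the three edges of $K_4$ at that node. We use three observations.
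\begin{itemize}
\item The $1$-cycles of $K_4$ form a space of dimension $3$.
\item Those vanishing at a given node form a line, and only the zero cycle vanishes at two different nodes.
\item A $2$-cycle vanishes at one end of a singular edge if and only if it vanishes at the other end.
\end{itemize}

Suppose that a singular edge is a loop at a vertex, with ends $a$ and $b$. The triangle of $K_4$ that avoids $a$ vanishes at $a$ but not at $b$, so it does not come from a $2$-cycle. This gives $b_2\leq2$ when $k=1$.

For $k\geq2$, order the true vertices so that each one after the first is adjacent to an earlier one. The first vertex contributes at most $3$ to the dimension. If a $2$-cycle is zero near all earlier vertices, it vanishes at a node of the next vertex, which therefore contributes at most $1$. The last vertex has an even and positive number of edges that are not loops, and all of them lead to earlier vertices. It contributes $0$. Hence $b_2\leq3+(k-2)=k+1$.

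Finally, let $k=2$ and $b_2=3$. By the previous paragraph, restriction from $H_2(\widehat X_v)$ to the $1$-cycles of either link is injective, and hence bijective. So there are no loops, and four singular edges join the two vertices. Label these edges by $1,\dots,4$, and label the nodes of both links accordingly. At either vertex, the coefficients of the six sheets $ij$ are pairwise non-proportional linear functions on $H_2(\widehat X_v)$.

The sheet $ij$ at the first vertex continues along the edge $i$ to a sheet $ij'$ at the second vertex, and along the edge $j$ to a sheet $ji'$. These two sheets define the same linear function up to sign. Therefore $\{i,j'\}=\{j,i'\}$, and this set must be $\{i,j\}$. Thus every region is a bigon and $\widehat X_v$ is the suspension of $K_4$.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $M$ embeds, preserving orientation, in a closed $4$-manifold $P$ with $b^+(P)\geq2$ and $\SW_P\neq0$. Then $b^+(M)=b^+(M_v)$ for some $v$.
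\end{lemma}

\begin{proof}
Consider the Mayer--Vietoris sequence
\[
\bigoplus_vH_2(M_v)\longrightarrow H_2(M)\longrightarrow\bigoplus_eH_1(\Lambda_e).
\]
The group $H_1(\Lambda_e)$ is nonzero only if $\Lambda_e\cong S^1\times S^2$. In that case, the corresponding component of the second map is the intersection number with the sphere $\{\mathrm{pt}\}\times S^2$. This sphere has self-intersection zero, so it is zero in $H_2(P)$ by Theorem \ref{thm:vanish}(1). Hence the second map is zero and the first is onto. Classes from different pieces are orthogonal, so
\[
b^+(M)=\sum_vb^+(M_v).
\]

Suppose that $b^+(M_v)>0$ and $b^+(M_w)>0$ with $v\neq w$. The boundary of $M$ is connected or empty, so we may assume that $M_v$ does not contain it. Shrink $M_v$ slightly, so that it is embedded in $P$. If it has $r$ boundary components, remove neighborhoods of $r-1$ disjoint proper arcs that connect them, and call the result $A$.

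Then $\partial A$ is a connected sum of lens spaces, and it has a metric of positive scalar curvature \cite{GrL}. Surfaces in $M_v$ can be made disjoint from the arcs, so $b^+(A)>0$. The complement of $A$ in $P$ contains the interior of $M_w$, so it also has $b^+>0$. This contradicts Theorem \ref{thm:vanish}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:SW}]
In case (a) take $P=M$. In case (b) take a closed K\"ahler surface $P$ containing $M$. Then $b^+(P)\geq3$ and $\SW_P\neq0$. Let $X$ be a shadow realizing $\shco^*(M)$. By Lemmas \ref{lem:one} and \ref{lem:O}, some piece satisfies $b_2(\widehat X_v)\geq b^+(M)\geq3$. By Lemma \ref{lem:count}, this piece has true vertices and
\[
b^+(M)\leq k_v+1\leq\shco^*(M)+1. \qedhere
\]
\end{proof}

We turn to the signature. Every spin structure on $S^1\times S^2$ extends over $S^1\times B^3$, and every spin structure on a round lens space extends over its cone as an orbifold spin structure. Therefore, if a closed spin manifold is cut along disjoint lens spaces, each piece closes up as above to a spin orbifold.

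\begin{lemma}\label{lem:sum}
Let a closed spin $4$-manifold $M$ be cut along disjoint lens spaces. The indices of the closed-up pieces add up to $-\sigma(M)/8$.
\end{lemma}

\begin{proof}
Add the equations \eqref{eq:index}. The signatures add up to $\sigma(M)$ by Novikov additivity. Each round lens space occurs twice, with the same metric and spin structure but opposite orientations, so the terms $\delta$ cancel.
\end{proof}

\begin{lemma}\label{lem:two}
Let $M$ be closed and spin. Then $|\ind(O_v)|\leq k_v$ for all $v$, and $\ind(O_v)=0$ if $k_v\leq2$.
\end{lemma}

\begin{proof}
The inequality, and the vanishing for $k_v\leq1$, follow from \eqref{eq:FF} and Lemmas \ref{lem:O} and \ref{lem:count}. Suppose that $k_v=2$ and $\ind(O_v)\neq0$. The same three statements show that $b_2(O_v)=3$ and that $\widehat X_v$ is the suspension of $K_4$.

Removing any of the six disks from $\widehat X_v$ lowers $b_2$. So by Lemma \ref{lem:O}, none of the six boundary components of $M_v$ is $S^1\times S^2$. If $V_v$ is a sum of $\kappa$ copies of $S^1\times B^3$, then $\chi(O_v)=\chi(\widehat X_v)+1-\kappa=5-\kappa$. Since $\widehat X_v$ is simply-connected, $b_1(O_v)=b_3(O_v)=0$. Hence $\kappa=0$ and $V_v=B^4$.

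\smallskip
\noindent\emph{Step 1: replacing the cones by $2$-handles.}
Fix one of the six tori $T_e$. Let $\mu$ and $s$ be the meridians of $N_e$ and $R_{T_e}$. Call a slope on $T_e$ \emph{bounding} if the spin structure extends over the solid torus with that meridian. Both $\mu$ and $s$ are bounding, and the bounding slopes form two of the three classes modulo $2$. By the Euclidean algorithm with even quotients, there are distinct bounding slopes
\[
\mu=s_0,\ s_1,\ \dots,\ s_r=s
\]
such that consecutive ones intersect once.

Attach a $2$-handle along the core of $N_e$ with framing $s_1$. Attach the next one along the core of the new solid torus with framing $s_2$, and continue up to $s_r$. Doing this for all six tori turns $Z_v$ into a spin manifold $W^*$ with $\partial W^*=\partial V_v=S^3$.

The closed spin manifold $W^*\cup V_v$ is cut by lens spaces into $M_v$, cobordisms consisting of a single $2$-handle, and copies of $S^1\times B^3$. All pieces other than $M_v$ close up to orbifolds with $b_2\leq1$, which have index zero by \eqref{eq:FF}. Lemma \ref{lem:sum} now gives
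\[
\ind(O_v)=-\sigma(W^*)/8 .
\]

\smallskip
\noindent\emph{Step 2: $W^*$ is a double branched cover.}
We use the description of branched covers by disks and bands \cite{Mo,AK}. Draw $K_4$ on a $2$-sphere in $S^3$ and thicken its nodes to four disks. The double cover of $B^4$, branched along these disks pushed inside, consists of two $0$-handles joined by four $1$-handles. The six edges of $K_4$ lift to six circles. These form a planar $K_4$ on the boundary of each $0$-handle, and the two copies of each edge lie on the same circle.

This is also the description of $Z_v$ with its six circles $c_e$, because $\widehat X_v$ is the suspension of $K_4$. There is no ambiguity on the $1$-handles, since an orientation-preserving diffeomorphism of $S^2$ that fixes three points is isotopic to the identity relative to them.

Adding a band to the branch surface attaches a $2$-handle to the cover along the lift of the core of the band. A half twist in the band changes the framing by $1$. The first handle on each $c_e$ therefore comes from a twisted band along an edge of $K_4$. Each later handle is attached along the belt circle of the previous one. It comes from a twisted band that joins the two sides of the previous band and passes just above it. All these bands can be embedded disjointly in $S^3$. Hence $W^*$ is the double cover of $B^4$ branched along a connected surface $F\subset S^3$ pushed inside.

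The intersection form of $W^*$ is the Gordon--Litherland form of $F$ \cite{GoL}. It is even, so $F$ is orientable and $\sigma(W^*)$ is the signature of the link $\partial F$. The double cover of $S^3$ branched along $\partial F$ is $\partial W^*=S^3$, so $\partial F$ is the unknot \cite{Wa}. Thus $\sigma(W^*)=0$, which contradicts $\ind(O_v)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
If $M$ is spin, Lemmas \ref{lem:sum} and \ref{lem:two} show that every shadow of $M$ satisfies
\[
\frac{|\sigma(M)|}{8}\leq\sum_{v\,:\,k_v\geq3}k_v .
\]
This proves both assertions for spin manifolds.

Now suppose only that the intersection form is even. Then $w_2(M)$ vanishes on $H_2(M;\Z)$, so it lies in $\mathrm{Ext}(H_1(M;\Z),\Z/2)$. Let $G$ be the torsion subgroup of $H_1(M;\Z)$, and choose a projection $H_1(M;\Z)\to G$. The class $w_2(M)$ is pulled back from $K(G,1)$ by the induced map, so the associated $|G|$-fold cover $\widetilde M$ is spin. The preimage of a shadow of $M$ is a shadow of $\widetilde M$. Therefore
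\[
|G|\,|\sigma(M)|=|\sigma(\widetilde M)|\leq8\,\shco(\widetilde M)\leq8\,|G|\,\shco(M). \qedhere
\]
\end{proof}

\section{Complexity of complex surfaces and exotic pairs}

\subsection{Upper bounds}

The following estimate is standard. We include the short proof.

\begin{lemma}\label{lem:upper}
There is a constant $C_0$ such that $\shco(M)\leq C_0t$ for every closed $4$-manifold $M$ that has a PL triangulation with $t$ four-dimensional simplices.
\end{lemma}

\begin{proof}
The dual handle decomposition has $t$ zero-handles and $5t/2$ one-handles. The attaching link of the $2$-handles meets each $0$-handle in ten arcs in a standard position. It meets each $1$-handle in four arcs, in one of finitely many positions determined by the gluing of two simplices.

Represent the $0$-handles by disks and the $1$-handles by bands. Their union is a surface, which is a shadow of the union of the $0$- and $1$-handles. The link has a diagram on this surface with a bounded number of crossings on each disk and each band. Attach a disk along every component of the diagram. Whatever the framings are, the result is a shadow of $M$ whose true vertices are the crossings \cite{Tu}, \cite[Section 2.3]{Na}.
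\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:form}]
The lower bound is Theorem \ref{thm:even}. The connected sum of $m$ copies of $K3$ and $l-3m$ copies of $S^2\times S^2$ has the required form, with a suitable orientation. Its shadow-complexity is at most $14m$, by subadditivity and the estimate $\shco(K3)\leq14$ of \cite{Co}.
\end{proof}

\subsection{Complex surfaces}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}]
(1) A K\"ahler surface has $b^+=2p_g+1$. The first claim is trivial if $p_g=0$, and follows from Theorem \ref{thm:SW} otherwise. For a minimal symplectic manifold with $b^+\geq3$ we have $2\chi+3\sigma\geq0$. Hence
\[
\chi\leq3(\chi+\sigma)=6-6b_1+6b^+\leq6\,\shco^*+12 .
\]

(2) By (1),
\[
K^2=2\chi+3\sigma\leq4+5b^+=9+10p_g\leq9+5\,\shco(S).
\]
The surface $S$ has no metric of positive scalar curvature \cite{Le}, so $\shco(S)\geq1$. This gives the lower bound.

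The divisor $5K$ is very ample \cite{Bo}. After a generic projection, $S$ is embedded in $\CP^5$ with degree $d=25K^2$. It is then the common zero set of homogeneous polynomials $f_j$ of degree $d$, namely the equations of the cones over its generic projections to $\CP^3$. Embed $\CP^5$ in $\R^{36}$ by sending a unit vector $z$ to the Hermitian matrix $zz^*$. The function $\sum_j|f_j(z)|^2$ is a polynomial of degree $d$ in the entries of this matrix. So $S$ is the zero set in $\R^{36}$ of one real polynomial of degree at most $2d$.

For each $r$ there is a constant $N(r)$ such that a compact zero set in $\R^r$ of a polynomial of degree at most $e$, where $e\geq2$, has a semialgebraic triangulation with at most $e^{N(r)}$ simplices \cite[Chapters 5 and 11]{BPR}. We must check that such a triangulation of $S$ gives the correct PL structure. The Cairns--Whitehead triangulation of $S$, obtained by nearest point projection from an inscribed polyhedron, is also semialgebraic. Semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{SY}. Lemma \ref{lem:upper} therefore applies and gives the upper bound.

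(3) The lower bounds follow from (1), since $p_g(E(k))=k-1$ and $p_g(S_d)=\binom{d-1}{3}$.

The surface $E(k)$ is the $k$-fold cyclic cover of $E(1)$ branched along two regular fibers. Fix a triangulation of $E(1)$ in which these fibers form a subcomplex. It lifts to a PL triangulation of $E(k)$ with $O(k)$ simplices.

Similarly, $S_d$ is diffeomorphic to the Fermat surface. The map $[z_i]\mapsto[z_i^d]$ presents the latter as a cover of degree $d^3$ of the plane $\sum w_i=0$, branched along four fixed lines in general position. A fixed triangulation of the plane and these lines lifts to one with $O(d^3)$ simplices. Lemma \ref{lem:upper} completes the proof.
\end{proof}

\subsection{Exotic pairs}

\begin{proof}[Proof of Corollary \ref{cor:exotic}]
The facts on elliptic surfaces and Milnor fibers used below can be found in \cite{GS}.

(1) Put
\[
M_k=E(k)\#\mCP^2,\qquad M_k'=\#_{2k-1}\CP^2\,\#_{10k}\mCP^2 .
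\]
These manifolds are simply-connected and have isomorphic odd intersection forms, so they are homeomorphic \cite{Fr}. We have $\shco(M_k')=0$. Since $M_k$ is a K\"ahler surface with $p_g=k-1$, Theorem \ref{thm:surfaces} and subadditivity give $2k-2\leq\shco(M_k)\leq Ck$. In particular, $M_k$ and $M_k'$ are not diffeomorphic.

(2) For odd $p$, the logarithmic transforms $E(k)_p$ are homeomorphic to $E(k)$ and pairwise non-diffeomorphic. They are K\"ahler surfaces with $p_g=k-1$, so Theorem \ref{thm:surfaces}(1) applies.

(3) Let $D_k$ be the Milnor fiber of $x^2+y^3+z^{6k+5}$. It is a simply-connected Stein domain with $b^+=2k$. Its boundary is the Brieskorn homology sphere $\Sigma(2,3,6k+5)$, which is irreducible and contains no incompressible torus. Theorem \ref{thm:SW} gives $\shco(D_k)\geq2k-1$. The boundary is a graph manifold, so it has shadow-complexity zero \cite{CT}.
\end{proof}

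\begin{remark}
By the cork theorem \cite{CFHS,Mat}, $M_k'$ is obtained from $M_k$ by one cork twist. So a single cork twist can lower the shadow-complexity of a closed simply-connected $4$-manifold from an arbitrarily large value to zero.
\end{remark}

\end{document}
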